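# A short pathwise proof of the Röckner–Sobol theorem on Kolmogorov equations for generalized stochastic Burgers equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner and Sobol proved that the Kolmogorov equation of a stochastic Burgers equation with a polynomially growing reaction term is well posed at every point of $L^p(0,1)$. They also obtained weighted regularity estimates, a strong Markov process and an invariant measure. We derive all these results, under weaker hypotheses, from one Gronwall estimate and one supermartingale. An elementary lemma about a nonconvex weight gives the Lipschitz estimates without a multiplicative constant.

## 1. The theorem

### 1.1 Setting

Let $H=L^2(0,1)$, with inner product $(\cdot,\cdot)$, and let $|\cdot|_q$ be the $L^q$ norm. Let $\Delta$ be the Dirichlet Laplacian, with orthonormal eigenfunctions $\eta_k=\sqrt2\sin(\pi k\,\cdot)$. Write $P_N$ for the projection onto $E_N=\operatorname{span}(\eta_1,\dots,\eta_N)$. Put $\|x\|_j=|(-\Delta)^{j/2}x|_2$ and $\|x\|=\|x\|_1=|x'|_2$.

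Let $W$ be an $H$-valued Wiener process with trace-class covariance $A$. We study

$$dX=(\Delta X+F(X))\,dt+dW,\qquad F(x)=(\Psi\circ x)'+\Phi(\cdot,x(\cdot)),\tag{1}$$

and its Kolmogorov operator on cylinder functions,

$$Lu(x)=\tfrac12\operatorname{Tr}(AD^2u(x))+(\Delta x+F(x),Du(x)),\qquad x\in H_0^1 .$$

A *solution* is an adapted process that satisfies the integrated equation in $H^{-1}$ and, almost surely for every $T$,

$$X\in\mathcal X_T:=C([0,T];H)\cap L^2(0,T;H_0^1),\qquad F(X)\in L^1(0,T;H).$$

The symbol $o(R^a)$ denotes a nonnegative function of $R\ge0$ that is at most $\varepsilon R^a+C_\varepsilon$ for every $\varepsilon>0$. We assume the following. All functions $g,g_i,h_i$ are nonnegative, and the inequalities hold for almost every $r\in(0,1)$.

- **(H1)** $\Psi\in C^{1,1}_{\rm loc}(\mathbb R)$, and $|\Psi''|\le o(R^{1/2})$ a.e. on $[-R,R]$.
- **(H2)** $\Phi(r,s)$ is Borel in $r$ and continuous in $s$, and $|\Phi(r,s)|\le g(r)(1+|s|^{q_2})$. Here $g\in L^{q_1}$, $q_1\in[2,\infty]$ and $q_2\ge1$.
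- **(H3)** $\Phi(r,s)\operatorname{sign}s\le h_0(r)+h_1(r)|s|$, where $h_0,h_1\in L^1$ and $|h_1|_1<4$.
- **(H4)** For some $g_0\in L^1$, $p_1\in[2,\infty]$ and $g_1\in L^{p_1}$, all difference quotients of $\Phi(r,\cdot)$ on $\{|s|\le R\sqrt{r(1-r)}\}$ are at most $g_0(r)+g_1(r)\,o(R^{2-1/p_1})$.

One assertion uses a further hypothesis.

- **(H5)** $\Phi\in C^2$, and for $|s|\le R\sqrt{r(1-r)}$ we have $|\Phi_{ss}|\le g_2+g_3\,o(R^{1/2})$ and $|\Phi_{sr}|\le g_4+g_5\,o(R^{3/2})$. Here $g_2,g_3\in L^2$ and $g_4,g_5\in L^1$.

Condition (F1) of [RS] implies (H1)–(H4), and their (F1+) also implies (H5). Indeed, their bounds have the form $\sigma^a\omega(\sigma)$ with $\omega$ bounded and vanishing at infinity, and $\sup_{\sigma\le R}\sigma^a\omega(\sigma)=o(R^a)$. The restriction to short increments in their condition $(\Phi3)$ is removed by subdividing the increment.

We use the weights of [RS]. Put $V_\kappa=V_{2,\kappa}=e^{\kappa|x|_2^2}$ and $\Theta_{2,\kappa}=V_\kappa(1+\|x\|^2)$. For $q>2$ put

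$$V_{q,\kappa}=V_\kappa(1+|x|_q^q),\qquad \Theta_{q,\kappa}=V_{q,\kappa}(1+\|x\|^2)+V_\kappa\,\big|(|x|^{q/2})'\big|_2^2 .$$

Each $\Theta_{q,\kappa}$ is infinite outside $H_0^1$. For $l\in\{0,1\}$ set

$$\|f\|_{q,\kappa}=\sup_{L^q}\frac{|f|}{V_{q,\kappa}},\qquad (f)_{l,q,\kappa}=\sup_{x\ne y\in L^q}\frac{|f(x)-f(y)|}{(V_{q,\kappa}(x)\vee V_{q,\kappa}(y))\,\|x-y\|_{-l}} .$$

The Banach space $WC_{q,\kappa}$ consists of the functions on $L^q$ that are weakly continuous on each set $\{V_{q,\kappa}\le R\}$ and satisfy $f/V_{q,\kappa}\to0$ as $V_{q,\kappa}\to\infty$. Let $\mathcal D$ be the set of functions $v\circ P_N$ with $N\in\mathbb N$ and $v\in C_b^2(E_N)$. Let $\mathcal D_\kappa\supset\mathcal D$ be the set of $u=v\circ P_N$ with $v\in C^2(E_N)$ and $|u|+|Du|_2+|\operatorname{Tr}(AD^2u)|\le CV_\kappa$. Finally, put

$$a_0=\sup_{x\in H_0^1\setminus\{0\}}\frac{(Ax,x)}{\|x\|^2},\qquad \bar\kappa=\frac{4-|h_1|_1}{4a_0}\in(0,\infty].$$

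**Theorem.** *Assume (H1)–(H4). Let $p\ge2$ with $p>q_2-3+2/q_1$. The following hold for all $\kappa,\kappa_1\in(0,\bar\kappa)$.*

**(a) Process.** *For every $x\in L^p$, equation (1) has a pathwise unique solution $X^x$ starting at $x$. These solutions form a conservative strong Markov process with weakly continuous paths in $L^p$. Denote its transition semigroup by $(p_t)$.*

**(b) Moments.** *For $x\in L^p$, $\int_0^tp_s\Theta_{p,\kappa}(x)\,ds\le C(V_{p,\kappa}(x)+t)$. Hence $\int_0^\infty e^{-\lambda s}p_s\Theta_{p,\kappa}(x)\,ds<\infty$ for every $\lambda>0$.*

**(c) Kolmogorov equation.** *For $u\in\mathcal D_\kappa$ and $x\in L^p$, the function $s\mapsto p_s|Lu|(x)$ is locally integrable on $[0,\infty)$, and $u(X_t^x)-u(x)-\int_0^tLu(X_s^x)\,ds$ is a martingale. Thus*

$$p_tu(x)=u(x)+\int_0^tp_s(Lu)(x)\,ds .$$

**(d) Uniqueness.** *Fix $x\in L^p$. Let $(\mu_t)_{t>0}$ be a measurable family of probability measures on $L^p$ such that, for all $t>0$ and $u\in\mathcal D$,*

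$$\int_0^t\mu_s(\Theta_{p,\kappa})\,ds<\infty,\qquad \mu_t(u)=u(x)+\int_0^t\mu_s(Lu)\,ds .\tag{2}$$

*Then $\mu_t=p_t(x,\cdot)$ for all $t>0$.*

**(e) Weak continuity.** *$p_t(WC_{p,\kappa})\subset WC_{p,\kappa}$.*

**(f) Lipschitz estimates.** *Let $f:H\to\mathbb R$ be bounded, with $(f)_{0,2,\kappa_1}<\infty$. Then $p_tf$ has a unique continuous extension to $H$, which has the same two properties. For each $q\in[2,\infty)$ there is $\lambda$, independent of $t$ and $f$, such that*

$$\|p_tf\|_{q,\kappa}\le e^{\lambda t}\|f\|_{q,\kappa},\qquad (p_tf)_{l,q,\kappa}\le e^{\lambda t}(f)_{l,q,\kappa}.$$

*Here $l=0$, and under (H5) also $l=1$.*

**(g) Invariant measure.** *There is a $(p_t)$-invariant probability measure $\mu$, carried by $H_0^1$, with $\mu(\Theta_{p,\kappa})<\infty$. For $u\in\mathcal D$ we have $Lu\in L^1(\mu)$ and $\mu(Lu)=0$.*

This contains the three main theorems of [RS]. Their Theorem 2.2(i)–(iv) follows from (c), (b), (d) and (e)–(f), respectively. Their Theorem 2.3 follows from (a)–(d), because the transition probabilities of any competing Markov process in that theorem satisfy (2). Their Theorem 2.4 is (g). We do not treat the variants for abstract drifts, under condition (F2), through which [RS] reach these theorems.

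### 1.2 Previous work and what is new

The only proof of the full statement that I know is the original one, which occupies Sections 3–7 and the appendix of [RS]. It uses Dirichlet forms, elliptic regularity and maximum principles for finite-dimensional resolvents. It then identifies the duals of the weighted spaces, applies the Hille–Yosida theorem, and reconstructs the process from its semigroup.

Other work covers parts of the statement or related equations.

- Gyöngy [G] solved equations of type (1) with locally Lipschitz reaction terms of linear growth.
- The theory of locally monotone equations [LR, RSZ] gives strong solutions under a growth condition. In the triple $H_0^1\subset H\subset H^{-1}$, that condition already excludes $\Phi(s)=-s^5$.
- Röckner, Zhu and Zhu [RZZ] prove existence for Fokker–Planck equations with both nonlinearities.
- Bogachev, Da Prato, Röckner and Shaposhnikov [BDRS] prove uniqueness results of type (d) analytically, allowing degenerate noise.
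- Manca [M] and Hutzenthaler and Link [HL] study the Kolmogorov equation of the Burgers equation in other solution classes.

**The main contribution here is the proof.** Beyond elementary analysis and stochastic calculus, it uses only the following textbook fact about globally Lipschitz equations, a special case of [PR, Theorem 4.2.4].

> **Fact.** If $G:H\to H^{-1}$ is globally Lipschitz and $x\in H$, there is a process adapted to $W$, with paths in every $\mathcal X_T$, such that $X_t=x+\int_0^t(\Delta X_s+G(X_s))\,ds+W_t$.

The proof also strengthens the statement of [RS] in three ways.

- The solutions are probabilistically strong, and the extra condition $p\ge2q_2-6+4/q_1$ of their Theorem 2.3(iv) is unnecessary.
- The covariance $A$ need not be diagonal or injective.
- The conditions $|h_1|_1<2$ and $\kappa<(2-|h_1|_1)/(8a_0)$ become $|h_1|_1<4$ and $\kappa<\bar\kappa$.

Two steps in [RS] need additional care when $q>2$. Their formula (4.19) pairs the drift with $x|x|^{q-2}$, whereas the gradient on $E_N$ involves $P_N(x|x|^{q-2})$. We avoid this by using only the $L^2$ weight in finite dimensions. Also, their Lemma 3.6 assumes a convex weight, and $V_{q,\kappa}$ is not convex. Lemma 5 below, which appears to be new, supplies the required replacement.

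Several ideas are borrowed. The weights and interpolation exponents come from [RS], although every estimate is proved here. Exponentially weighted local monotonicity estimates appear in [MS, LR], and are combined with exponential moments in [CHJ]. Section 4 is a probabilistic form of the approximate Holmgren method of [BDRS], which is related to [RS, (4.5)]. Lemma 5 uses doubling of variables [CIL].

## 2. The two estimates

We use two elementary inequalities:

$$|x(r)|\le\sqrt{r(1-r)}\,\|x\|\le\tfrac12\|x\|,\qquad |v|_\infty^2\le2|v|_2|v'|_2 .\tag{3}$$

The first holds for $x\in H_0^1$, because $x(r)=\int(1_{[0,r]}-r)x'$. The second holds for every $v\in H^1(0,1)$ that has a zero. Throughout, $l=0$, or $l\in\{0,1\}$ if (H5) holds.

### 2.1 Stability

**Lemma 1.** *The map $F:H_0^1\to H$ is continuous. There is $\theta<1$ such that, for every $\kappa>0$,*

$$|F|_2\le C_\kappa\Theta_{p,\kappa}^{\theta}.\tag{4}$$

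*If $\|x\|,\|y\|\le R$ and $w=x-y$, then*

$$\big(F(x)-F(y),(-\Delta)^{-l}w\big)\le\tfrac12\|w\|_{1-l}^2+o(R^2)\|w\|_{-l}^2 .\tag{5}$$

*Proof.* Convergence in $H_0^1$ implies uniform convergence, so continuity follows from dominated convergence.

Put $\Lambda=(1+|x|_p^p)(1+\|x\|^2)$. Integrating $(|x|^{1+p/2})'$ gives $|x|_\infty\le C\Lambda^{1/(p+2)}$. By (H1), (H2) and Hölder's inequality,

$$|\Psi'(x)x'|_2\le C(1+|x|_\infty^{3/2})\|x\|\le C\Lambda^{7/8},\qquad |\Phi(\cdot,x)|_2\le|g|_{q_1}\big(1+|x|_2^{1-2/q_1}|x|_\infty^{\gamma}\big),$$

where $\gamma=q_2-1+2/q_1<p+2$. The factor $V_\kappa$ absorbs powers of $|x|_2$. This proves (4) with $\theta=\max\{7/8,\gamma/(p+2)\}$.

For (5), let $v=w$ if $l=0$. If $l=1$, let $z=(-\Delta)^{-1}w$ and $v=z'$. In both cases $v$ has a zero, $|v|_2=\|w\|_{-l}$ and $|v'|_2=\|w\|_{1-l}$.

Call a term *absorbable* if it is bounded above by a finite sum of expressions $o(R^{2-\beta})|v'|_2^\beta|v|_2^{2-\beta}$ with $0\le\beta\le1$. By Young's inequality, it suffices to show that the left side of (5) is absorbable. By Hölder's inequality and (3), for $1\le\nu\le\infty$,

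$$\int|k|v^2\le2|k|_\nu\,|v'|_2^{1/\nu}|v|_2^{2-1/\nu}.$$

Hence $\int|k|v^2$ is absorbable whenever $|k|_\nu\le o(R^{2-1/\nu})$. In particular, $\int k_Rv^2$ is absorbable, where $k_R=g_0+g_1\,o(R^{2-1/p_1})$ is the bound in (H4).

Let $x_\tau=y+\tau w$ for $0\le\tau\le1$, so that $|x_\tau(r)|\le R\sqrt{r(1-r)}$. Write $\Psi(x)-\Psi(y)=cw$ with $c=\int_0^1\Psi'(x_\tau)\,d\tau$. By (H1), $|c'|_2\le o(R^{3/2})$, so $\int|c'|v^2$ is absorbable too.

For $l=0$, the left side of (5) is at most $\frac12\int c'v^2+\int k_Rv^2$, and we are done.

For $l=1$, write $\Phi(\cdot,x)-\Phi(\cdot,y)=bw$ with $b=\int_0^1\Phi_s(\cdot,x_\tau)\,d\tau\le k_R$. We have $b'=\int_0^1(\Phi_{sr}+\Phi_{ss}x_\tau')\,d\tau$, so (H5) gives $|b'|_1\le o(R^{3/2})$. Since $w=-v'$, integration by parts yields

$$((cw)'+bw,z)=\tfrac12\Psi'(0)\,[v^2]_0^1-\tfrac12\int c'v^2+\int bv^2+\int b'zv .$$

The boundary term is absorbable by (3), with $\beta=1$. The two middle terms were treated above. The last is at most $|b'|_1|v|_2|v|_\infty$, which is absorbable with $\beta=1/2$. ∎

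Write $I_t(X)=\int_0^t\|X_s\|^2\,ds$.

**Lemma 2.** *Let $X,Y\in\mathcal X_T$ be paths with $F(X),F(Y)\in L^1(0,T;H)$. Suppose $w=X-Y$ satisfies $\dot w=\Delta w+F(X)-F(Y)+e$, with $e\in L^1(0,T;H)$. Then, for all $\varepsilon>0$ and $t\le T$,*

$$\Big(\|w_t\|_{-l}^2+\int_0^t\|w_s\|_{1-l}^2ds\Big)^{1/2}\le\Big(\|w_0\|_{-l}+\int_0^t\|e_s\|_{-l}\,ds\Big)\exp\big(C_\varepsilon t+\varepsilon I_t(X)+\varepsilon I_t(Y)\big).\tag{6}$$

*Proof.* Let $\psi(t)$ be the square of the left side. Sum the energy identities for the Fourier coefficients of $w$ and apply (5). This shows that $\psi$ is absolutely continuous, with

$$\psi'\le2\big(C_\varepsilon+\varepsilon\|X\|^2+\varepsilon\|Y\|^2\big)\psi+2\|e\|_{-l}\sqrt\psi .$$

Apply Gronwall's lemma to $\sqrt{\psi+\delta}$ and let $\delta\downarrow0$. ∎

The noise cancels in the difference of two solutions of (1), so Lemma 2 applies to them with $e=0$.

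### 2.2 The supermartingale

**Lemma 3.** *Let $q\ge2$ and $0<\kappa<\bar\kappa$. Write $V=V_{q,\kappa}$ and $\Theta=\Theta_{q,\kappa}$. There are $m,\lambda,C>0$, depending on $F$ only through $h_0$ and $h_1$, such that every solution starting at $x\in L^q$ satisfies*

$$\mathbb E\big[V(X_t)e^{mI_t(X)}\big]\le e^{\lambda t}V(x),\tag{7}$$

$$\mathbb P\Big(\sup_{s\le t}V(X_s)>R\Big)\le e^{\lambda t}V(x)/R,\tag{8}$$

$$\mathbb E\int_0^t\Theta(X_s)\,ds\le C(V(x)+t).\tag{9}$$

*Proof.* **Itô's formula.** Let $\varphi\in C^2(\mathbb R)$ have bounded second derivative and $\varphi'(0)=0$. Put

$$J(x)=\int\varphi(x),\qquad \mathcal E(x)=\int\varphi''(x)(x')^2,\qquad \alpha=\sum_j(A^{1/2}\eta_j)^2\in L^1 .$$

Then

$$dJ(X)=\Big[-\mathcal E(X)+(F(X),\varphi'(X))+\tfrac12\int\alpha\,\varphi''(X)\Big]dt+(\varphi'(X),dW).\tag{10}$$

To see this, apply the finite-dimensional formula to $J(P_NX)$ and let $N\to\infty$. For almost every time, $P_NX\to X$ in $H_0^1$ and hence uniformly in $r$. Also $\sum_j(P_NA^{1/2}\eta_j)^2\to\alpha$ in $L^1$. The drift terms are dominated by $C(1+\|X\|^2+|F(X)|_2|X|_2)$. The stochastic integrands converge in $L^2(0,t;H)$ almost surely, so the stochastic integrals converge in probability.

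The Burgers term contributes nothing to (10), since $\int\Psi'(x)\varphi'(x)x'=0$ for $x\in H_0^1$.

**The exponential factor.** By (H3) and (3),

$$(F(x),x)\le\tfrac14|h_1|_1\|x\|^2+C\|x\|.\tag{11}$$

Take $\varphi(s)=s^2$ in (10). Because $\kappa a_0<1-|h_1|_1/4$, the drift of $V_\kappa(X)$ at the point $x$ is

$$\kappa V_\kappa\big[-2\|x\|^2+2(F(x),x)+\operatorname{Tr}A+2\kappa(Ax,x)\big]\le V_\kappa\big[C-m(1+\|x\|^2)\big]\tag{12}$$

for some $m\in(0,\frac12]$.

**The polynomial factor.** If $q=2$, take $\varphi=0$ from now on. If $q>2$, fix $k\ge1$ and define $\varphi$ by

$$\varphi(0)=\varphi'(0)=0,\qquad \varphi''(s)=q(q-1)(|s|\wedge k)^{q-2}.$$

Uniformly in $k$,

$$(\varphi')^2\le2\varphi\varphi'',\qquad (1+|s|)|\varphi'|+\varphi''\le C(1+\varphi).\tag{13}$$

Indeed, $\varphi''$ is nondecreasing on $[0,\infty)$, which gives the first inequality and $|\varphi'|\le|s|\varphi''$. Moreover $\varphi''(\tau s)\ge\tau^{q-2}\varphi''(s)$ for $0\le\tau\le1$, so Taylor's formula gives $s^2\varphi''\le q(q-1)\varphi$. The second inequality follows.

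Let $S=\varphi(|x|_\infty)$. By (13) and the Cauchy–Schwarz inequality, $S\le\int|\varphi'(x)x'|\le\sqrt{2J\mathcal E}$. Hence (H3) and (13) give

$$(F(x),\varphi'(x))+\tfrac12\int\alpha\,\varphi''(x)+2\kappa(Ax,\varphi'(x))\le C(1+S)\le\tfrac12\mathcal E+C(1+J).$$

The last term on the left, multiplied by $V_\kappa$, is the covariation rate of $V_\kappa(X)$ and $J(X)$. Put

$$\tilde V=V_\kappa(1+J),\qquad \tilde\Theta=\tilde V(1+\|x\|^2)+V_\kappa\mathcal E .$$

By (10), (12) and the product rule, the drift of $\tilde V(X)$ is at most $\lambda\tilde V-m\tilde\Theta$, with $\lambda$ independent of $k$.

Consequently $e^{-\lambda t+mI_t(X)}\tilde V(X_t)$ is a nonnegative continuous local supermartingale, hence a supermartingale. This gives (7) and (8) for $\tilde V$. Since $\tilde V\le V$ is bounded on $H_0^1$-balls, we also have $\lambda\tilde V-m\tilde\Theta\le C-\frac m2\tilde\Theta$. Localization and Fatou's lemma give (9) for $\tilde\Theta$.

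As $k\to\infty$, $\tilde V$ increases to $V$ and $\tilde\Theta$ increases to a limit that is at least $\Theta$. Monotone convergence finishes the proof. ∎

## 3. Existence: parts (a)–(c)

**Lemma 4.** *There are drifts $F_n$ of the form (1), satisfying (H1)–(H4) and (4) uniformly in $n$, such that:*

1. *$F_n$ extends to a bounded Lipschitz map $H\to H^{-1}$, and $|F_n(x)|_2\le C_n(1+\|x\|)$;*
2. *$\varepsilon_n(\kappa):=\sup_{H_0^1}|F_n-F|_2/\Theta_{p,\kappa}\to0$ for every $\kappa>0$.*

*Proof.* Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\Psi_n(s)=\Psi(s)\chi(s/n)$. The terms of $\Psi_n''$ that contain derivatives of $\chi$ are supported in $n\le|s|\le2n$. There they are at most $C(|\Psi'(s)|/|s|+|\Psi(s)|/s^2)\le o(|s|^{1/2})$. So (H1) holds uniformly, and $\Psi_n'(0)=\Psi'(0)$.

If $r(1-r)<n^{-2}$, put $\Phi_n(r,\cdot)=0$. Otherwise let $\Phi_n(r,\cdot)$ be the piecewise linear interpolant of $(-n)\vee\Phi(r,\cdot)\wedge n$ on the grid $n^{-1}\mathbb Z$. Then (H2) holds with $2^{q_2+1}g$. Condition (H3) is preserved because its bound is nonnegative and affine on each half-line, and $0$ is a node. Condition (H4) holds with $R+1$ in place of $R$, because truncation preserves nonnegative upper bounds on slopes and the mesh is at most $\sqrt{r(1-r)}$. The proof of Lemma 1 therefore applies to $F_n$ with uniform constants, for $l=0$.

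Both $\Psi_n$ and $\Phi_n(r,\cdot)$ are bounded and Lipschitz, uniformly in $r$. This gives assertion 1.

For every $r$, $\Phi_n(r,\cdot)\to\Phi(r,\cdot)$ locally uniformly. By dominated convergence, $F_n\to F$ in $H$ uniformly on $H_0^1$-balls. Outside the ball of radius $R$, (4) gives $|F_n-F|_2/\Theta_{p,\kappa}\le CR^{2(\theta-1)}$. This proves assertion 2. ∎

**Proof of (a) and (b).** Fix $x\in L^p$. The Fact provides solutions $X^n$ with drifts $F_n$, and they satisfy (9) uniformly. Hence

$$\mathbb E\int_0^T|(F_n-F)(X^n_s)|_2\,ds\le C\varepsilon_n(\kappa)\to0,\qquad \sup_n\mathbb E\,I_T(X^n)<\infty .$$

Apply (6), with $l=0$, to $X^n$ and $X^k$, taking $e=(F_n-F)(X^n)-(F_k-F)(X^k)$. It shows that $(X^n)$ is Cauchy in probability in every $\mathcal X_T$. Let $X$ be the limit.

By continuity of $F$, we have $F(X^n)\to F(X)$ in measure on $\Omega\times[0,T]$. By (4) and (9), this sequence is bounded in $L^{1/\theta}(\Omega\times[0,T];H)$. So it converges in $L^1$, and $X$ solves (1).

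Lemma 2 gives pathwise uniqueness, and (9) gives (b). By (8), the paths are locally bounded in $L^p$. They are continuous in $H$, so they are weakly continuous in $L^p$.

By (6) and (9),

$$x\mapsto X^x\ \text{ is continuous in probability from }L^p\text{ to }\mathcal X_T .\tag{14}$$

It therefore has a jointly measurable version $X^x=\mathcal S(x,W)$. For a finite stopping time $\tau$, the Wiener process $W^\tau=W_{\tau+\cdot}-W_\tau$ is independent of $\mathcal F_\tau$. By Fubini's theorem, $\mathcal S(X_\tau,W^\tau)$ almost surely satisfies the same pathwise equation as $X_{\tau+\cdot}$. The two coincide by Lemma 2. This is the strong Markov property. ∎

**Proof of (c).** Choose $\kappa'\in(\kappa,\bar\kappa)$. By (4),

$$|Lu|\le CV_\kappa(1+|x|_2+|F|_2)\le C\Theta_{p,\kappa'},$$

so (9) gives the integrability. By the finite-dimensional Itô formula, the process in (c) is a local martingale. By (8) for $V_{\kappa'}$,

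$$\mathbb P\Big(\sup_{s\le t}V_\kappa(X_s)>R\Big)\le CR^{-\kappa'/\kappa}.$$

Thus the local martingale has an integrable supremum on $[0,t]$, and is a martingale. ∎

## 4. Uniqueness: part (d)

Fix $t>0$ and a function $f=f\circ P_M$ whose restriction to $E_M$ is smooth and compactly supported. Such functions determine probability measures on $L^p$. We approximate $\mu_t(f)$ by numbers that do not depend on the family $(\mu_s)$.

Fix $n$, and let $N\ge M$. The map $P_NF_n$ is bounded and Lipschitz on $E_N$. Mollify it on $E_N$, using a probability density supported in a sufficiently small part of $\{\|z\|\le1\}$. We obtain $B\in C_b^\infty(E_N;E_N)$ with $|B-P_NF_n|_2\le1/N$. With constants independent of $n$ and $N$, the field $B$ satisfies (11). Averaging (5) also gives

$$(DB(y)\zeta,\zeta)\le\tfrac12\|\zeta\|^2+(\varepsilon\|y\|^2+C_\varepsilon)|\zeta|_2^2 .\tag{15}$$

Let $T_s$ and $\tilde L$ be the semigroup and generator of the equation

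$$d\xi=(\Delta\xi+B(\xi))\,ds+P_N\,dW,\qquad \xi_0=y\in E_N .$$

The derivative $\zeta$ of $\xi$ in a direction $\zeta_0$ solves $\dot\zeta=\Delta\zeta+DB(\xi)\zeta$. By (15), $|\zeta_s|_2\le|\zeta_0|_2\exp(C_\varepsilon s+\varepsilon I_s(\xi))$.

The case $q=2$ of (7) used only (11) and upper bounds for $a_0$ and $\operatorname{Tr}A$. It therefore applies to $\xi$. Taking $\varepsilon$ small, we get

$$|DT_sf(y)|_2\le CV_{\kappa/2}(y),\qquad s\le t,\tag{16}$$

with $C$ independent of $n$ and $N$.

The noise is additive, and the drift has bounded derivatives of all positive orders. Differentiating the equation shows that the $y$-derivatives of $\xi_s$ have deterministic bounds for $s\le t$. Thus the operators $T_s$, $s\le t$, are uniformly bounded on $C_b^2(E_N)$. Moreover $\tilde Lf\in C_b^2(E_N)$, because $B\in C_b^\infty$ and $(\Delta y,Df(y))$ is a smooth compactly supported function of $P_My$.

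Put $u_s=T_{t-s}f$. By Itô's formula, $\dot u_s=-T_{t-s}\tilde Lf=-\tilde Lu_s$. So both $u_s$ and $\dot u_s$ are bounded in $C_b^2(E_N)$. Composing with $P_N$, we regard them as elements of $\mathcal D$. Applying (2) to $u_0$ and to each $\dot u_\tau$ gives

$$\begin{aligned}
\mu_t(f)&=\mu_t(u_0)+\int_0^t\mu_t(\dot u_\tau)\,d\tau\\
&=u_0(x)+\int_0^t\mu_s(Lu_0)\,ds+\int_0^t\Big[\mu_\tau(\dot u_\tau)+\int_\tau^t\mu_s(L\dot u_\tau)\,ds\Big]d\tau\\
&=u_0(x)+\int_0^t\mu_s(\dot u_s+Lu_s)\,ds .
\end{aligned}$$

Fubini's theorem applies because $|L\dot u_\tau|\le C_{n,N}\Theta_{p,\kappa}$.

Now $(\dot u_s+Lu_s)(y)=(P_NF(y)-B(P_Ny),Du_s(y))$. By (16), its absolute value is at most

$$CV_{\kappa/2}(y)\big(|F(y)-F_n(y)|_2+|F_n(y)-F_n(P_Ny)|_2+1/N\big).$$

For $y\in H_0^1$, the middle term in parentheses is at most $C_n(1+\|y\|)$ and tends to zero as $N\to\infty$. Since $V_{\kappa/2}\Theta_{p,\kappa/2}=\Theta_{p,\kappa}$, dominated convergence yields

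$$\limsup_{N\to\infty}|\mu_t(f)-u_0(x)|\le C\varepsilon_n(\kappa/2)\int_0^t\mu_s(\Theta_{p,\kappa})\,ds .$$

By (b) and (c), this also holds for $p_s(x,\cdot)$ in place of $\mu_s$, with the same numbers $u_0(x)$. Letting $n\to\infty$ gives $\mu_t(f)=p_tf(x)$. ∎

## 5. Regularity: parts (e) and (f)

**Proof of (e).** Write $V=V_{p,\kappa}$. By (7), $\|p_tf\|_{p,\kappa}\le e^{\lambda t}\|f\|_{p,\kappa}$. Truncation shows that bounded functions are dense in $WC_{p,\kappa}$, so we may assume that $f$ is bounded. The sets $\{V\le R\}$ are weakly compact, and $\|\cdot\|_{-1}$ metrizes their weak topology. It thus suffices to prove $p_tf(x_k)\to p_tf(x)$ when $x_k\rightharpoonup x$ with $V(x_k)$ bounded.

Let $w^k=X^{x_k}-X^x$ and $0<\delta<t\wedge1$. Duhamel's formula, (4), (9) and Hölder's inequality give

$$\mathbb E|w^k_\delta|_2\le|e^{\delta\Delta}(x_k-x)|_2+C\delta^{1-\theta}.$$

The first term tends to zero because $e^{\delta\Delta}$ is compact. Lemma 2 on $[\delta,t]$ gives

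$$|w_t^k|_2\le|w^k_\delta|_2\exp\big(Ct+I_t(X^{x_k})+I_t(X^x)\big),$$

and the exponential factors are tight. Letting $k\to\infty$ and then $\delta\to0$, we find $|w_t^k|_2\to0$ in probability.

The function $f$ is uniformly continuous in $\|\cdot\|_{-1}$ on each $\{V\le R\}$, and the variables $V(X_t^{x_k})$ are tight. Hence $f(X_t^{x_k})\to f(X_t^x)$ in probability, and the expectations converge. ∎

For (f) we first bound the local slope of $p_tf$, and then pass to a two-point estimate. For $q=2$, integration along a segment does this. For $q>2$ it does not, because the sublevel sets of $V=V_{q,\kappa}$ need not be convex. For example, take a large positive constant $y$ and a narrow spike $x\ge0$ with $|x|_2\le1$ and $V(x)=V(y)$. Then

$$V\big(\tfrac{x+y}2\big)\ge2^{-q}e^{\kappa(|y|_2^2/4-1)}V(x)>V(x).$$

The two-point estimate holds nevertheless.

**Lemma 5.** *Let $V=V_{q,\kappa}$ with $q\ge2$, and let $l\in\{0,1\}$. Suppose that $u:E_N\to\mathbb R$ is bounded and*

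$$\limsup_{y\to x}\frac{|u(y)-u(x)|}{\|y-x\|_{-l}}\le V(x)\qquad\text{for all }x\in E_N .$$

*Then $|u(x)-u(y)|\le(V(x)\vee V(y))\|x-y\|_{-l}$ on $E_N$.*

*Proof.* In this proof, the norm $|\cdot|_*$, the inner product $\langle\cdot,\cdot\rangle$ and the gradient $\nabla$ refer to the Euclidean structure $\|\cdot\|_{-l}$ on $E_N$.

Write $V=(ab)^2$, where $a=e^{\kappa|x|_2^2/2}$ and $b=(1+|x|_q^q)^{1/2}$. For $q=2$ take $b=1$ instead. Both functions are convex and $C^1$; for $q>2$, $b$ is the power $q/2$ of a norm of $(1,x)$. Moreover,

$$\langle\nabla a,\nabla b\rangle\ge0.\tag{17}$$

Indeed, this quantity is a nonnegative multiple of $(x|x|^{q-2},(-\Delta)^lx)$, which equals $|x|_q^q$ for $l=0$ and $(q-1)\int|x|^{q-2}(x')^2$ for $l=1$.

Fix $K>1$ and $\delta>0$. It suffices to show that

$$\Gamma(x,y)=u(x)-u(y)-K\,\Pi(x,y),\qquad \Pi(x,y)=(V(x)\vee V(y))(|x-y|_*+\delta),$$

is nowhere positive. The function $\Gamma$ is continuous and tends to $-\infty$ at infinity. Suppose it has a positive maximum at $(x,y)$. Then $\ell=|x-y|_*>0$. Put $e=(x-y)/\ell$.

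If $V(y)<V(x)$, move $y$ toward $x$ at unit speed. The term $K\Pi$ decreases at rate $KV(x)$, while $u(y)$ changes at rate at most $V(y)$. This contradicts maximality. The case $V(x)<V(y)$ is symmetric. Hence $V(x)=V(y)=:R$.

Set $\xi=-e-\frac{\ell}{2R}\nabla V(x)$. **We claim that $|\xi|_*\ge1$.** Put

$$\alpha=\frac{\langle\nabla a(x),x-y\rangle}{a(x)},\qquad \beta=\frac{\langle\nabla b(x),x-y\rangle}{b(x)} .$$

Since $\nabla V/(2V)=\nabla a/a+\nabla b/b$, (17) and the Cauchy–Schwarz inequality give

$$|\xi|_*^2\ge1+2(\alpha+\beta)+\alpha^2+\beta^2=(1+\alpha)^2+(1+\beta)^2-1 .$$

This proves the claim if $\alpha\ge1$ or $\beta\ge1$. Otherwise, convexity gives $0<1-\alpha\le a(y)/a(x)$ and $0<1-\beta\le b(y)/b(x)$. Multiplying, we get $(1-\alpha)(1-\beta)\le1$, that is, $\alpha+\beta\ge\alpha\beta$. Thus $|\xi|_*^2\ge1+(\alpha+\beta)^2$, and the claim follows.

By symmetry, $\zeta=e-\frac{\ell}{2R}\nabla V(y)$ also has norm at least $1$. Consequently

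$$R\langle e,\xi\rangle+\tfrac\ell2\langle\nabla V(x),\xi\rangle\le-R|\xi|_*,\qquad -R\langle e,\zeta\rangle+\tfrac\ell2\langle\nabla V(y),\zeta\rangle\le-R|\zeta|_* .\tag{18}$$

In particular, $\langle\nabla V(x),\xi\rangle\le0$ and $\langle\nabla V(y),\zeta\rangle\le0$. Multiply $\xi$ and $\zeta$ by nonnegative scalars, not both zero, so that these two numbers have a common value $d\le0$. The inequalities (18) are preserved.

Along $(x+h\xi,y+h\zeta)$, the derivative of $\Pi$ at $h=0$ is

$$d(\ell+\delta)+R\langle e,\xi-\zeta\rangle\le-R(|\xi|_*+|\zeta|_*).$$

Meanwhile $u(x)-u(y)$ decreases at rate at most $R(|\xi|_*+|\zeta|_*)$. Since $K>1$, the function $\Gamma$ increases, a contradiction. ∎

**Proof of (f).** Let $V=V_{q,\kappa}$, with $m$ and $\lambda$ from Lemma 3. Choose $\nu>1$ with $\nu^2\kappa<\bar\kappa$. Put $\nu'=\nu/(\nu-1)$ and $\varepsilon=m/(2\nu\nu')$. For the seminorm estimate we may assume $(f)_{l,q,\kappa}<\infty$. For $x,y\in E_N$, Lemma 2 gives

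$$|p_tf(x)-p_tf(y)|\le(f)_{l,q,\kappa}\,\|x-y\|_{-l}\,e^{C_\varepsilon t}\,\mathbb EQ_y,$$

where

$$Q_y=\big(V(X_t^x)\vee V(X_t^y)\big)\,e^{\varepsilon I_t(X^x)+\varepsilon I_t(X^y)} .$$

Let $y\to x$ in $E_N$. By (14), $X^y\to X^x$ in $\mathcal X_t$ in probability. By (7), the variables $V_{\nu^2q,\nu^2\kappa}(X_t^y)$ have bounded expectations. Interpolation between $L^2$ and $L^{\nu^2q}$ therefore gives $X_t^y\to X_t^x$ in $L^q$ in probability. Hence $Q_y\to Q_x$ in probability.

By Young's inequality,

$$Q_y^\nu\le\sum_{z\in\{x,y\}}\Big(CV_{\nu^2q,\nu^2\kappa}(X_t^z)+e^{mI_t(X^z)}\Big).$$

The right side has bounded expectation by (7), so the $Q_y$ are uniformly integrable. Using (7) once more, and $2\varepsilon\le m$, we get $\mathbb EQ_y\to\mathbb EQ_x\le e^{\lambda t}V(x)$.

Thus the local slope of $p_tf$ on $E_N$ is at most $e^{(\lambda+C_\varepsilon)t}(f)_{l,q,\kappa}V$. Lemma 5 and (7) now give, for $x,y\in\bigcup_NE_N$,

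$$\begin{aligned}
|p_tf(x)-p_tf(y)|&\le e^{(\lambda+C_\varepsilon)t}(f)_{l,q,\kappa}\,(V(x)\vee V(y))\,\|x-y\|_{-l},\\
|p_tf(x)|&\le e^{\lambda t}\|f\|_{q,\kappa}V(x).
\end{aligned}\tag{19}$$

The union $\bigcup_NE_N$ is dense in $H_0^1$, hence in every $L^q$. The case $(l,q,\kappa)=(0,2,\kappa_1)$ of (19) shows that $p_tf$ extends uniquely from this union to a bounded continuous function on $H$. By (14), the extension agrees with $p_tf$ on $L^p$. Both sides of each inequality in (19) are continuous on $L^q$, so (19) holds on all of $L^q$. ∎

## 6. The invariant measure: part (g)

We use the Krylov–Bogoliubov averages $\bar\mu_T=T^{-1}\int_0^Tp_s(0,\cdot)\,ds$. By (b), $\sup_{T\ge1}\bar\mu_T(\Theta_{p,\kappa})<\infty$. Balls of $H_0^1$ are compact in $L^p$, so along some sequence $T\to\infty$ the averages converge weakly to a probability measure $\mu$ on $L^p$. Each $\Theta_{p,\kappa}$ is lower semicontinuous on $L^p$. Hence $\mu(\Theta_{p,\kappa})<\infty$ for every $\kappa<\bar\kappa$, and $\mu(H_0^1)=1$.

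For $f\in C_b(H)$, both $f$ and $p_tf$ are continuous on $L^p$, by (14). Also,

$$|\bar\mu_T(p_tf)-\bar\mu_T(f)|\le2t\sup|f|/T .$$

So $\mu(p_tf)=\mu(f)$. Such functions determine measures on $L^p$, and thus $\mu$ is invariant.

Finally, let $u\in\mathcal D$. Then $|Lu|\le C\Theta_{p,\kappa}$, so $Lu\in L^1(\mu)$. Integrating the identity in (c) against $\mu$ gives $t\,\mu(Lu)=0$. This completes the proof of the theorem. ∎
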